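\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tp}{top}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\K{{\mathcal{K}}}
\def\m{{\mathfrak{m}}}

\begin{document}

\title[Classification by filtration-equivalence]{Classifying strongly $\aleph_1$-free abelian groups of cardinality $\aleph_1$ by filtration-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subseteq\omega_1$ be stationary. We show in $ZFC$ that filtration-equivalence classifies the strongly $\aleph_1$-free abelian groups of cardinality $\aleph_1$ and $\Gamma$-invariant at most $\tilde S$ if and only if all of them are Whitehead groups, if and only if every ladder system on $S$ has uniformization. Otherwise a single equivalence class contains $2^{\aleph_1}$ groups none of which embeds in another. In particular, for suitable $S$ the classification is consistent with $GCH$. We also determine when filtration-equivalence preserves $\aleph_1$-coseparability.
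\end{abstract}

\maketitle

\section*{Introduction}

An abelian group is \emph{strongly $\aleph_1$-free} if each of its countable subsets lies in a countable free subgroup with $\aleph_1$-free quotient. It is \emph{$\aleph_1$-separable} if this subgroup can be taken to be a direct summand. A \emph{filtration} of a group $A$ of cardinality $\aleph_1$ is a continuous chain $\{A_\nu:\nu<\omega_1\}$ of countable subgroups with union $A$; we allow repetitions. For $\aleph_1$-free $A$, the invariant $\Gamma(A)$ is the class of $\{\nu: A/A_\nu \text{ is not $\aleph_1$-free}\}$ modulo the non-stationary ideal. Two groups are \emph{filtration-equivalent} if they have filtrations admitting, for each $\nu$, an isomorphism $A_\nu\to B_\nu$ which is \emph{level-preserving}, that is, maps $A_\mu$ onto $B_\mu$ for all $\mu\le\nu$. We call a group \emph{determined} if it is isomorphic to every group filtration-equivalent to it.

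The basic classification theorem of the subject is due to Eklof \cite{Ek}: under $MA+\neg CH$, filtration-equivalent $\aleph_1$-separable groups of cardinality $\aleph_1$ are isomorphic. It fails under $V=L$; see \cite{EkMe}. The same two hypotheses give opposite answers to the Whitehead problem \cite{Sh1}. Here $A$ is a \emph{Whitehead group} if $\Ext(A,\Z)=0$, and \emph{$\aleph_1$-coseparable} if $\Ext(A,\Z^{(\omega)})=0$. Eklof and Mekler asked whether filtration-equivalence can fail to preserve the Whitehead property, and Shelah and Str\"ungmann \cite{ShSt} built a model of $GCH$ in which it does fail.

The set-theoretic content of the Whitehead problem is known to be the uniformization of ladder systems \cite{Sh3}, \cite{EkMeSh}, \cite{EkSh1}. In particular, Po\'or and Shelah \cite{PoSh} settled a long-standing question by proving that every ladder system on $S$ has $\aleph_0$-uniformization if and only if every strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$ with $\Gamma(A)\le\tilde S$ is $\aleph_1$-coseparable.

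In this paper we find the set-theoretic content of the classification problem. Theorem \ref{main} says that for each stationary $S$ there are just three possibilities. If all ladder systems on $S$ have $\aleph_0$-uniformization, then all the groups just mentioned are determined. If some do and some do not, then an $\aleph_1$-separable, $\aleph_1$-coseparable group is filtration-equivalent to $2^{\aleph_1}$ non-isomorphic non-Whitehead groups. If none does, then one equivalence class contains $2^{\aleph_1}$ non-isomorphic $\aleph_1$-separable groups.

The first case contains both Eklof's theorem and the implication from uniformization to coseparability in \cite{PoSh}; neither is used in the proof. It also shows that a classification is possible under $GCH$. The second case shows that filtration-equivalence preserves $\aleph_1$-coseparability only when the coseparable groups are already determined.

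Two points are left open. The non-Whitehead groups of the second case are strongly $\aleph_1$-free, but we do not show that they can be taken $\aleph_1$-separable. Also, in the third case there may be Whitehead groups which are not $\aleph_1$-coseparable, and we do not decide whether the Whitehead property is then preserved. Thus the theorem of \cite{ShSt} is not a special case of ours.

Every group below is abelian. For standard facts and unexplained terminology see \cite{Fu} and \cite{EkMe}.

\section{The Construction}

We fix a stationary set $S$ of countable limit ordinals. Let $\K(S)$ be the class of strongly $\aleph_1$-free groups $A$ of cardinality $\aleph_1$ with $\Gamma(A)\le\tilde S$. ``Almost all $n$'' means all but finitely many $n\in\omega$. In this section we build the groups which will witness the failure of classification.

\begin{definition}\mbox{}
\begin{enumerate}
\item A \emph{ladder system} $\eta=\langle\eta_\delta:\delta\in S\rangle$ consists of strictly increasing cofinal maps $\eta_\delta:\omega\to\delta$.
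\item A \emph{node} is a pair $s=(\alpha,i)\in\omega_1\times\omega$; it has \emph{height} $\alpha$ and \emph{mark} $i$. A \emph{marking} of $\eta$ is a family $\sigma=\langle\sigma_\delta:\delta\in S\rangle$ in which $\sigma_\delta(n)$ is a node of height $\eta_\delta(n)$.
\item A \emph{coloring} is a family $d$ of maps $d_\delta:\omega\to\omega$ $(\delta\in S)$. A \emph{labelling} is a coloring $p$ in which each $p_\delta$ is an injective sequence of primes.
\item The marking $\sigma$ \emph{records} $d$ if there is a function $h$ with $h(\sigma_\delta(n))=d_\delta(n)$ for all $\delta$ and $n$. The pair $(\sigma,p)$ is \emph{tree-like} if the sequence $\langle(\sigma_\delta(k),p_\delta(k)):k\le n\rangle$ is a function of the node $\sigma_\delta(n)$.
\end{enumerate}
\end{definition}

The marks at height $\alpha$ may be taken from any countable set depending on $\alpha$.

\begin{example}\label{history}
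We identify $\eta$ with its marking in which all marks are $0$. Given $\sigma$, $p$ and $d$, we obtain a new marking $\sigma[p,d]$ of $\eta$ by marking $\eta_\delta(n)$ with
\[\langle(\sigma_\delta(k),p_\delta(k),d_\delta(k)):k\le n\rangle.\]
It records $d$, and $(\sigma[p,d],p)$ is tree-like.
\end{example}

The following fact is well known.

\begin{lemma}\label{tails}
If $S_0\subseteq S$ is non-stationary, then there are integers $m_\delta$ such that the tails $\{\eta_\delta(n):n\ge m_\delta\}$ $(\delta\in S_0)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Ladders on different ordinals have finite intersection. So if $S_0$ is countable, we list it in type at most $\omega$ and shorten each ladder to miss the earlier ones. In general take a club $C$ with $0\in C$ and $C\cap S_0=\emptyset$. For $\delta\in S_0$ a tail of $\eta_\delta$ lies between the two consecutive points of $C$ surrounding $\delta$, and we treat each such interval separately.
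\end{proof}

Let $V$ be the $\Q$-vector space with basis $x_s$ $(s\in\omega_1\times\omega)$ and $y_\delta$ $(\delta\in S)$, and put $F=\bigoplus_s\Z x_s$. For a marking $\sigma$ of $\eta$ and a labelling $p$, let $G=G(\sigma,p)\subseteq V$ be generated by $F$, the $y_\delta$, and the elements
\[ z_{\delta,n}=\frac{y_\delta+x_{\sigma_\delta(n)}}{p_\delta(n)}\qquad(\delta\in S,\ n\in\omega).\]
Groups with such relations are used in \cite{EkMeSh}. Let $V_\nu$ be spanned by the $x_s$ of height less than $\nu$ and the $y_\delta$ with $\delta<\nu$. Put $F_\nu=F\cap V_\nu$ and $G_\nu=G\cap V_\nu$.

Since $p_\delta$ is injective, an integer combination of $y_\delta$ and the $z_{\delta,n}$ whose $y_\delta$-coordinate vanishes belongs to $F$. Hence $G_\nu$ is generated by $F_\nu$ and the $y_\delta,z_{\delta,n}$ with $\delta<\nu$. For $\delta\in S$ this gives
\begin{equation}\label{quot}
G_{\delta+1}/G_\delta= R_\delta\bar y_\delta\oplus\bigoplus_{i\in\omega}\Z\bar x_{(\delta,i)},\qquad R_\delta=\langle 1/p_\delta(n):n\in\omega\rangle\subseteq\Q .
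\end{equation}
For a prime $q$ and a node $s$ define a linear form $\lambda_{q,s}$ on $V$ by
\begin{equation}\label{lambda}
\lambda_{q,s}\Big(\sum_\gamma r_\gamma y_\gamma+\sum_{s'}t_{s'}x_{s'}\Big)=t_s-\sum_{\gamma\in S(q,s)}r_\gamma ,
\end{equation}
where $S(q,s)$ is the set of $\gamma$ with $(p_\gamma(n),\sigma_\gamma(n))=(q,s)$ for some $n$. Evaluation on the generators shows that $\lambda_{q,s}$ maps $G$ into the localization $\Z_{(q)}$.

\begin{lemma}\label{basic}
If $\nu\notin S$, then $G/G_\nu$ is $\aleph_1$-free. Thus $G\in\K(S)$ and $\Gamma(G)=\tilde S$. If $(\sigma,p)$ is tree-like, then $G$ is $\aleph_1$-separable.
\end{lemma}

\begin{proof}
Let $W$ be a finite set of basis vectors outside $V_\nu$, and let $w\in G\cap(V_\nu+\Q W)$ have coordinates $r_\gamma,t_s$. If $y_\gamma\in W$, then $\gamma>\nu$. So for almost all $n$ the node $s=\sigma_\gamma(n)$ has height at least $\nu$, satisfies $x_s\notin W$, and lies on no other $\sigma_{\gamma'}$ with $y_{\gamma'}\in W$. For these $n$ and $q=p_\gamma(n)$ we get $r_\gamma=-\lambda_{q,s}(w)\in\Z_{(q)}$. Also $r_\gamma\in\Z_{(q)}$ if $q$ is not a value of $p_\gamma$.

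Hence, for $q$ outside a finite set depending only on $W$ and $\nu$, all $r_\gamma$ with $y_\gamma\in W$ lie in $\Z_{(q)}$. By (\ref{lambda}), so do all $t_s$ with $x_s\in W$. All coordinates of elements of $G$ have square-free denominators. So $G\cap(V_\nu+\Q W)$ is finitely generated modulo $G_\nu$, and Pontryagin's criterion applies. With (\ref{quot}) this proves the first two assertions.

Now let $(\sigma,p)$ be tree-like and $\nu\notin S$, and well-order $F_\nu$. For $\delta\in S$ above $\nu$, let $a_\delta$ be the least element of $F_\nu$ with $a_\delta+x_{\sigma_\delta(k)}\in p_\delta(k)F_\nu$ whenever $\eta_\delta(k)<\nu$. It exists by the Chinese Remainder Theorem. Let $\pi$ be the linear map which is the identity on $V_\nu$, sends $y_\delta$ to $a_\delta$ for $\delta>\nu$, sends $x_{\sigma_\delta(n)}$ to $-a_\delta$ if $\eta_\delta(n)\ge\nu$, and kills the other basis vectors. It is well defined because $(\sigma,p)$ is tree-like, and it projects $G$ onto $G_\nu$.
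\end{proof}

The next argument adapts the proof of filtration-equivalence in \cite{ShSt}.

\begin{proposition}\label{equiv}
If $\sigma$ and $\sigma'$ are markings of the same ladder system $\eta$, then $G=G(\sigma,p)$ and $G'=G(\sigma',p)$ are filtration-equivalent via the filtrations above.
\end{proposition}

\begin{proof}
Fix $\nu$ and take $m_\delta$ $(\delta\in S\cap\nu)$ from Lemma \ref{tails}. We define $\Phi(x_s)$ by recursion on the height $\alpha<\nu$ of $s$. If $\alpha$ lies in none of the tails, let $\Phi(x_s)=x_s$. Suppose $\alpha=\eta_\delta(n)$ with $n\ge m_\delta$. If $n=m_\delta$, first choose $a_\delta\in F_\alpha$ with
\[a_\delta+\Phi(x_{\sigma_\delta(k)})\equiv x_{\sigma'_\delta(k)}\pmod{p_\delta(k)F_\alpha}\qquad(k<m_\delta).\]
Put $\Phi(x_{\sigma_\delta(n)})=x_{\sigma'_\delta(n)}-a_\delta$, and map the other $x_{(\alpha,i)}$ bijectively onto those different from $x_{\sigma'_\delta(n)}$.

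Then $\Phi$ restricts to an automorphism of each $F_\mu$, $\mu\le\nu$. Put $\Phi(y_\delta)=y_\delta+a_\delta$ and extend linearly. Each $\Phi(z_{\delta,n})$ is congruent modulo $F_\delta$ to the corresponding generator of $G'$. So $\Phi$ maps $G_\mu$ isomorphically onto $G'_\mu$ for all $\mu\le\nu$.
\end{proof}

\begin{definition}
A homomorphism $\theta:G(\sigma,p)\to G(\sigma',p)$ is \emph{large} if the set of $\delta\in S$ for which $\theta(y_\delta)$ has $y_\delta$-coordinate $0$ is non-stationary.
\end{definition}

Fix infinite sets of primes $P_\xi$ $(\xi<\omega_1)$ with pairwise finite intersections.

\begin{proposition}\label{many}
Fix $\eta$, and for each $\xi<\omega_1$ a labelling $p^\xi$ with values in $P_\xi$.
\begin{enumerate}
\item The groups $\bigoplus_{\xi<\omega_1}G(\sigma^\xi,p^\xi)$, where the $\sigma^\xi$ are arbitrary markings of $\eta$, belong to $\K(S)$, have invariant $\tilde S$, and are filtration-equivalent.
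\item Let $G^{\xi,0}$ and $G^{\xi,1}$ be built from $p^\xi$ and two markings of $\eta$. Assume that for no $\xi$ is there a large homomorphism $G^{\xi,0}\to G^{\xi,1}$. Then among the groups
\[G^I=\bigoplus_{\xi\notin I}G^{\xi,0}\oplus\bigoplus_{\xi\in I}G^{\xi,1}\qquad(I\subsetneq\omega_1)\]
there are $2^{\aleph_1}$ none of which embeds in another.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{basic} and Proposition \ref{equiv}, using the filtration with terms $\bigoplus_{\xi<\nu}G(\sigma^\xi,p^\xi)_\nu$.

There are $2^{\aleph_1}$ pairwise incomparable subsets of $\omega_1$. So for (2) it suffices to refute the existence of an embedding $\theta:G^I\to G^J$ when there is some $\xi\in J\setminus I$. For $\delta>\xi$ in a club we have $G^{\xi,0}\cap\theta^{-1}[G^J_\delta]=G^{\xi,0}_\delta$. Take such a $\delta\in S$ and consider $y_\delta\in G^{\xi,0}$. The class of $\theta(y_\delta)$ in $G^J/G^J_\delta$ is non-zero and divisible by infinitely many primes from $P_\xi$.

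By Lemma \ref{basic} and (\ref{quot}), its $\zeta$-th component vanishes for $\zeta\ge\delta$, and for $\zeta<\delta$ lies in the rank one group $R_\delta\bar y_\delta$ belonging to $p^\zeta$. A non-zero element of that group is divisible by only finitely many primes outside $P_\zeta$. So the only non-zero component is the $\xi$-th. Hence the component $G^{\xi,0}\to G^{\xi,1}$ of $\theta$ is large, a contradiction.
\end{proof}

\section{The Classification Result}

\begin{definition}
A coloring $d$ is \emph{uniformizable} on a marking $\sigma$ if there is $f:\omega_1\times\omega\to\omega$ such that, for each $\delta\in S$, $d_\delta(n)=f(\sigma_\delta(n))$ for almost all $n$. It is \emph{bounded} on $\sigma$ if the same holds with $\le$ in place of $=$. A marking, in particular a ladder system, has \emph{$\aleph_0$-uniformization} if every coloring is uniformizable on it.
\end{definition}

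The colors at a node may again come from any countable set depending on the node. We first show that the coloring of $\eta_\delta$ may even depend on the value of the uniformizing function at $\delta$. Arguments which uniformize in $\omega$ rounds also occur in \cite{DeSh} and \cite{EkMeSh}.

\begin{lemma}\label{fixed}
Let $\eta$ have $\aleph_0$-uniformization and let $\Omega_\alpha$ $(\alpha<\omega_1)$ be non-empty countable sets. Let $c^w_\delta(n)\in\Omega_{\eta_\delta(n)}$ be given for $\delta\in S$, $w\in\Omega_\delta$ and $n\in\omega$. Then there is $f\in\prod_\alpha\Omega_\alpha$ such that for every $\delta\in S$
\[ f(\eta_\delta(n))=c_\delta^{f(\delta)}(n)\quad\text{for almost all }n.\]
\end{lemma}

\begin{proof}
Choose $r:\omega_1\to\omega$ with $r(\eta_\delta(n))=n$ for almost all $n$, and then $r':\omega_1\to\omega$ with $r'(\eta_\delta(n))=r(\delta)$ for almost all $n$. By recursion on $k$ we define $f$ on $r^{-1}(k)$, and then a function $f_k\in\prod_\alpha\Omega_\alpha$. If $r(\alpha)=k$, let $f(\alpha)=f_{r'(\alpha)}(\alpha)$ when $r'(\alpha)<k$, and let $f(\alpha)$ be arbitrary otherwise. Let $f_k$ uniformize the $c_\delta^{f(\delta)}$ with $r(\delta)=k$.

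If $r(\delta)=k$, then for almost all $n$ the ordinal $\alpha=\eta_\delta(n)$ satisfies $r'(\alpha)=k<r(\alpha)$ and $f(\alpha)=f_k(\alpha)=c_\delta^{f(\delta)}(n)$.
\end{proof}

Call a filtration of $A$ an \emph{$S$-filtration} if $A_0=0$, each $A_\alpha$ is pure, and $A/A_\alpha$ is $\aleph_1$-free for all $\alpha\notin S$.

\begin{lemma}\label{normal}
If $A\in\K(S)$ and $B$ is filtration-equivalent to $A$, then this is witnessed by $S$-filtrations. In particular $A$ has an $S$-filtration, and $B\in\K(S)$.
\end{lemma}

\begin{proof}
Let $\{A'_\nu\}$, $\{B'_\nu\}$ and $\Phi_\nu$ witness the equivalence. Let $A_\nu^+/A'_\nu$ be the sum of all countable subgroups of $A/A'_\nu$ with trivial dual, and define $B^+_\nu$ likewise. If $D\supseteq A'_\nu$ is countable and $A/D$ is $\aleph_1$-free, then $A^+_\nu\subseteq D$. So $A^+_\nu$ is countable. By Stein's lemma \cite[\S19]{Fu}, every countable group is the direct sum of a free group and a group with trivial dual. Groups with trivial dual are closed under sums and extensions, so $A/A^+_\nu$ is $\aleph_1$-free.

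Choose $\rho\ge\nu$ with $A_\nu^+\subseteq A'_\rho$. For $\tau\ge\rho$ the group $\Phi_\tau[A^+_\nu]/B'_\nu$ is the largest subgroup of $B'_\tau/B'_\nu$ with trivial dual, and it lies in $B'_\rho/B'_\nu$. Hence it is independent of $\tau$, and $\Phi_\tau[A^+_\nu]=B^+_\nu$.

Take a club $C$ such that $A^+_\mu\subseteq A'_\nu$ whenever $\mu<\nu\in C$, and $A/A'_\nu$ is $\aleph_1$-free for $\nu\in C\setminus S$. Put
\[A_\alpha=\sum_{\nu\in C\cap\alpha}A^+_\nu,\qquad B_\alpha=\sum_{\nu\in C\cap\alpha}B^+_\nu .\]
If $\alpha$ is a limit point of $C$, then $A_\alpha=A'_\alpha$. Otherwise $A_\alpha$ is $0$ or some $A_\nu^+$. So $\{A_\alpha\}$ is an $S$-filtration. For large $\tau$ the map $\Phi_\tau$ restricts to a level-preserving isomorphism $A_\alpha\to B_\alpha$, and therefore $\{B_\alpha\}$ is an $S$-filtration too.
\end{proof}

For the rest of this section fix $S$-filtrations of $A$ and $B$ which witness filtration-equivalence. We work in the torsion groups
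\[M=\Q A/A,\qquad N=\Q B/B,\qquad T=(\Q/\Z)^{(\omega)} .\]
By purity, $M_\alpha=\Q A_\alpha/A_\alpha$ and $N_\alpha=\Q B_\alpha/B_\alpha$ form continuous chains of subgroups of $M$ and $N$. A homomorphism $A_\alpha\to B_\alpha$ induces maps $\Q A_\alpha\to\Q B_\alpha$ and $M_\alpha\to N_\alpha$, denoted by the same letter. For $k\le\omega$ let $T_k=\{t\in T:t_j=0\text{ for }j\ge k\}$. For $t\in T$ and $b\in B^\omega$ write $t\cdot b=\sum_jt_jb_j\in N$.

We first attach a ladder system to $A$; compare \cite[Section 1]{PoSh}.

\begin{lemma}\label{bases}
For each $\alpha$ there are elements $e_{\alpha,j}\in A_{\alpha+1}$ $(j<n_\alpha\le\omega)$ forming a basis of $\Q A_{\alpha+1}$ modulo $\Q A_\alpha$, such that the groups
\[E_{\alpha,\beta}=\Big\{t\in T_{n_\alpha}:\sum_jt_je_{\alpha,j}\in M_\beta\Big\}\]
have the following properties: $E_{\alpha,\alpha}=0$ if $\alpha\notin S$, and $E_{\delta,\beta}$ is finite if $\beta<\delta\in S$.
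\end{lemma}

\begin{proof}
If $\alpha\notin S$, lift a basis of the free group $A_{\alpha+1}/A_\alpha$.

Let $\delta\in S$. Choose successor ordinals $\mu_0<\mu_1<\cdots$ cofinal in $\delta$, and $g_j\in A_{\delta+1}$ $(j<n_\delta)$ forming a basis of $\Q A_{\delta+1}$ modulo $\Q A_\delta$. We define $e_j=e_{\delta,j}$ recursively. Let $D_j$ be the purification of $A_{\mu_j}+\langle e_i:i<\min(j,n_\delta)\rangle$ in $A$, and for $j<n_\delta$ let $D'_j$ be that of $D_j+\Z g_j$. Both are finitely generated modulo $A_{\mu_j}$, since $A/A_{\mu_j}$ is $\aleph_1$-free. So we can choose $e_j$ with $D'_j=D_j\oplus\Z e_j$. Then $e_0,\dots,e_j$ and $g_0,\dots,g_j$ have the same span modulo $\Q A_\delta$.

Let $0\neq t\in E_{\delta,\mu_k}$ have last non-zero coordinate $t_j$. There are rationals $q_i$ representing $t_i$ and $a\in\Q A_{\mu_k}$ with $w=a+\sum_{i\le j}q_ie_i\in A$. If $j\ge k$, then $w\in D'_j$ and $w-q_je_j\in\Q D_j$, so $q_j\in\Z$, a contradiction. Hence $j<k$ and $w\in D_k$. As $D_k/A_{\mu_k}$ is finitely generated, the denominators of the $q_i$ are bounded independently of $t$. Thus $E_{\delta,\mu_k}$ is finite.
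\end{proof}

For $\delta\in S$, the set of $\beta<\delta$ with $E_{\delta,\beta+1}\ne E_{\delta,\beta}$ is therefore finite below each ordinal less than $\delta$. So we may fix a ladder system $\eta$ on $S$ with
\begin{equation}\label{jumps}
E_{\delta,\beta+1}=E_{\delta,\beta}\quad\text{for all $\beta<\delta$ outside the range of }\eta_\delta .
\end{equation}

Well-order $B$ so that each $B_\alpha$ is an initial segment. Let $H\subseteq T$ be a subgroup and $\varphi:H\to N$ a homomorphism. We say that $b\in B^\omega$ \emph{solves} $\varphi$ if $\varphi(t)=t\cdot b$ for all $t\in H$.

\begin{lemma}\label{least}
If $H$ is finite, then $\varphi$ has a lexicographically least solution $b(\varphi)$, and the following hold.
\begin{enumerate}
\item If $\varphi[H]\subseteq N_\alpha$, then $b(\varphi)\in B_\alpha^\omega$.
\item $b(\varphi)$ and $b(\varphi\restriction H\cap T_k)$ have the same first $k$ terms.
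\item If $\varphi'$ extends $\varphi$ to a finite group and $b(\varphi)$ solves $\varphi'$, then $b(\varphi')=b(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi[H]\subseteq N_\alpha$. Suppose $b_0,\dots,b_{j-1}\in B_\alpha$ satisfy the required equations on $H\cap T_j$. On $H\cap T_{j+1}$ the homomorphism $t\mapsto\varphi(t)-\sum_{i<j}t_ib_i$ then depends only on $t_j$, which ranges over a group $\frac1m\Z/\Z$. Its value at $\frac1m$ is an element of $N_\alpha$ killed by $m$, so it is $\frac1mb_j+B$ for some $b_j\in B_\alpha$. With this $b_j$ the equations hold on $H\cap T_{j+1}$.

Taking the least possible $b_j\in B$ at each step gives $b(\varphi)$, and proves (1) and (2). Part (3) holds because every solution of $\varphi'$ solves $\varphi$.
\end{proof}

We can now build the isomorphism. Each level $\alpha$ receives a finite system of congruences from the levels above it. If $\alpha\in S$, it adds its own congruences and passes the result down its ladder. Lemma \ref{fixed} removes the circularity in this scheme.

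\begin{theorem}\label{iso}
If the ladder system $\eta$ of $(\ref{jumps})$ has $\aleph_0$-uniformization, then there is an isomorphism $A\to B$ which maps $A_\alpha$ onto $B_\alpha$ for all $\alpha<\omega_1$.
\end{theorem}

\begin{proof}
A \emph{message at $\alpha$} is a triple $\m=(H,u,v)$, where $H\subseteq T$ is a finite subgroup and $u:H\to M_{\alpha+1}$, $v:H\to N_{\alpha+1}$ are homomorphisms, such that
\begin{equation}\label{message}
(v-\Psi u)[H]\subseteq N_\alpha
\end{equation}
for some level-preserving isomorphism $\Psi:A_{\alpha+1}\to B_{\alpha+1}$. The set $\Omega_\alpha$ of messages at $\alpha$ is countable. It contains the trivial message, with $H=0$.

Let $\Phi:A_\alpha\to B_\alpha$ be a level-preserving isomorphism. Then $\Phi u-v$ is defined on $H^-=u^{-1}[M_\alpha]$; let $b(\m,\Phi)$ be its least solution. A level-preserving isomorphism $\Phi':A_{\alpha+1}\to B_{\alpha+1}$ extending $\Phi$ \emph{obeys} $\m$ if $b(\m,\Phi)$ solves $\Phi'u-v$ on all of $H$.

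For each $\alpha$ and $\m\in\Omega_\alpha$ fix $\Psi$ as in (\ref{message}) and $k<\omega$ with $H\subseteq T_k$. Let $T'$ consist of the elements of $T$ supported on $\{k+j:j<n_\alpha\}$. Extend $u$ and $v$ to $H\oplus T'$ by setting, for $t\in T'$,
\[\tilde u(t)=\sum_jt_{k+j}e_{\alpha,j},\qquad\tilde v(t)=\sum_jt_{k+j}\Psi(e_{\alpha,j}).\]
For $\beta\le\alpha$ put $H_\beta=\tilde u^{-1}[M_\beta]$. Then $H_\beta\cap T'$ is a shifted copy of $E_{\alpha,\beta}$, and $H_\beta\cap T_k=H_\beta\cap H$. The map $\tilde v-\Psi\tilde u$ has the same image as $v-\Psi u$, a finite subgroup of $N_\alpha$.

\medskip
\emph{Claim.} Let $\Phi:A_\alpha\to B_\alpha$ be a level-preserving isomorphism. Suppose $b\in B_\alpha^\omega$ solves $\Phi\tilde u-\tilde v$ on $H_\alpha$ and has the same first $k$ terms as $b(\m,\Phi)$. Then $\Phi$ has an extension which obeys $\m$.

\medskip
Extend $\Phi$ linearly to $\Phi':\Q A_{\alpha+1}\to\Q B_{\alpha+1}$ by $\Phi'(e_{\alpha,j})=\Psi(e_{\alpha,j})+b_{k+j}$. Let $w=a+\sum_jq_je_{\alpha,j}\in A_{\alpha+1}$ with $a\in\Q A_\alpha$, and let $t\in T'$ have $t_{k+j}=q_j+\Z$. Then $\tilde u(t)=-a+A$, so $t\in H_\alpha$. The equation $\Phi\tilde u(t)-\tilde v(t)=t\cdot b$ says that
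\[\Phi'(w)=\Phi(a)+\sum_jq_j\big(\Psi(e_{\alpha,j})+b_{k+j}\big)\in B.\]
By purity, $\Phi'(w)\in B_{\alpha+1}$ and $\Phi'(w)-\Psi(w)\in B_\alpha$. So $\Phi'$ induces the same isomorphism $A_{\alpha+1}/A_\alpha\to B_{\alpha+1}/B_\alpha$ as $\Psi$. It is therefore a level-preserving isomorphism $A_{\alpha+1}\to B_{\alpha+1}$.

The equation $\Phi'\tilde u(t)-\tilde v(t)=t\cdot b$ holds on $H_\alpha$ by assumption and on $T'$ by definition. Since $M_{\alpha+1}=M_\alpha+\tilde u[T']$, we have $H\subseteq H_\alpha+T'$, so it holds on $H$. There $t\cdot b=t\cdot b(\m,\Phi)$, because $H\subseteq T_k$. This proves the Claim.

\medskip
Next we define the colorings. Let $\delta\in S$ and $\m\in\Omega_\delta$. By Lemma \ref{bases}, $H_\beta$ is finite for $\beta<\delta$. Since $H$ is finite, we can choose $\mu<\delta$ such that
\begin{itemize}
\item the image of $\tilde v-\Psi\tilde u$ lies in $N_\mu$;
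\item $H_\mu\cap H=H^-$;
\item the projection of $H_\beta$ to $H$ is the same for all $\beta$ with $\mu\le\beta<\delta$.
\end{itemize}
For $\mu\le\beta<\delta$, the first condition shows that
\[\m_\beta=(H_{\beta+1},\ \tilde u\restriction H_{\beta+1},\ \tilde v\restriction H_{\beta+1})\]
is a message at $\beta$, as witnessed by $\Psi\restriction A_{\beta+1}$. Let $c_\delta^{\m}(n)=\m_{\eta_\delta(n)}$ if $\eta_\delta(n)\ge\mu$, and let it be the trivial message otherwise. Take $f\in\prod_\alpha\Omega_\alpha$ from Lemma \ref{fixed}.

We define an increasing chain of level-preserving isomorphisms $\Phi_\alpha:A_\alpha\to B_\alpha$ such that $\Phi_{\alpha+1}$ obeys $f(\alpha)$. Start with $\Phi_0=0$ and take unions at limits. Let $\Phi=\Phi_\alpha$ be given, and use the notation above for $\m=f(\alpha)$. For $\beta\le\alpha$ let $\varphi_\beta$ be the restriction of $\Phi\tilde u-\tilde v$ to $H_\beta$. Its values lie in $N_\alpha$.

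If $\alpha\notin S$, then $H_\alpha\cap T'=0$, so $H_\alpha$ is finite. By Lemma \ref{least}(1) and (2), the Claim applies to $b=b(\varphi_\alpha)$.

Let $\alpha=\delta\in S$. We show that $b(\varphi_\beta)$ is eventually constant for $\beta<\delta$. Let $\mu\le\beta<\delta$.
\begin{itemize}
\item If $\beta$ is outside the range of $\eta_\delta$, then $H_\beta$ and $H_{\beta+1}$ have the same intersection with $T'$ by (\ref{jumps}), and the same projection to $H$. So they are equal.
\item If $\beta=\eta_\delta(n)$ and $n$ is large, then $f(\beta)=\m_\beta$ and $b(f(\beta),\Phi_\beta)=b(\varphi_\beta)$. Since $\Phi_{\beta+1}$ obeys $f(\beta)$, this sequence solves $\varphi_{\beta+1}$. So $b(\varphi_{\beta+1})=b(\varphi_\beta)$ by Lemma \ref{least}(3).
\item If $\beta$ is a limit, then the finite group $H_\beta$ equals $H_{\beta'}$ for all large $\beta'<\beta$.
\end{itemize}
Let $b$ be the eventual value. It lies in $B_\delta^\omega$ and solves $\varphi_\delta$, because $H_\delta=\bigcup_{\beta<\delta}H_\beta$. As $H_\beta\cap T_k=H^-$ for $\beta\ge\mu$, Lemma \ref{least}(2) shows that its first $k$ terms are those of $b(\m,\Phi)$. So the Claim provides $\Phi_{\delta+1}$.

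The union of the $\Phi_\alpha$ is the required isomorphism.
\end{proof}

\section{The Trichotomy}

We return to the groups $G=G(\sigma,p)$. Let $\hat F=F\oplus\bigoplus_{\delta\in S}\Z y_\delta$. Then $G/\hat F$ is the direct sum of the cyclic groups generated by the classes of the $z_{\delta,n}$. The exact sequence
\[\Hom(\hat F,K)\to\Ext(G/\hat F,K)\to\Ext(G,K)\to0\]
shows that $\Ext(G,K)=0$ if and only if, for all choices of $b_\delta(n)\in K$, there is $\psi\in\Hom(\hat F,K)$ with
\begin{equation}\label{ext}
\psi(y_\delta)+\psi(x_{\sigma_\delta(n)})\equiv b_\delta(n)\pmod{p_\delta(n)K}\qquad(\delta\in S,\ n\in\omega).
\end{equation}
The first lemma is a version of a standard fact \cite[Chapter XIII]{EkMe}.

\begin{lemma}\label{cosep}
If $\sigma$ has $\aleph_0$-uniformization, then $G(\sigma,p)$ is $\aleph_1$-coseparable.
\end{lemma}

\begin{proof}
Well-order $K=\Z^{(\omega)}$. Let $f$ uniformize the coloring which gives $\sigma_\delta(n)$ the color $\langle(\sigma_\delta(k),p_\delta(k),b_\delta(k)):k\le n\rangle$. We define $\psi(x_s)$ by recursion on the height of $s$. Suppose $f(s)$ is one of the colors given to $s$, say $\langle(s_k,q_k,b_k):k\le n\rangle$. Let $a(s)$ be the least $a\in K$ with $a+\psi(x_{s_k})\equiv b_k\pmod{q_kK}$ for all $k<n$, and put $\psi(x_s)=b_n-a(s)$. For other $s$ put $\psi(x_s)=0$.

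The element $a(s)$ also satisfies the congruence for $k=n$. So $a(\sigma_\delta(n))$ is eventually constant in $n$. Taking this constant as $\psi(y_\delta)$ gives (\ref{ext}).
\end{proof}

Shelah \cite{Sh3} obtained a ladder system with $\aleph_0$-uniformization from a non-free $\aleph_1$-coseparable group. We need the following stronger conclusion.

\begin{lemma}\label{marks}
Suppose there is an $\aleph_1$-coseparable group $A$ of cardinality $\aleph_1$ with $\Gamma(A)=\tilde S$. Then every ladder system $\eta$ on $S$ has a marking with $\aleph_0$-uniformization.
\end{lemma}

\begin{proof}
Take a filtration of $A$ by pure subgroups such that $S'=\{\delta\in S:A_{\delta+1}/A_\delta\text{ is not free}\}$ differs from $S$ by a non-stationary set. For $\delta\in S'$, Pontryagin's criterion gives a finite set $Y_\delta\subseteq A_{\delta+1}$, independent modulo $A_\delta$, such that the purification of $A_\delta+\langle Y_\delta\rangle$ is not finitely generated modulo $A_\delta$. In this purification choose
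\[a_{\delta,l}\notin U_{\delta,l}=A_\delta+\langle Y_\delta\rangle+\langle a_{\delta,i}:i<l\rangle\qquad(l\in\omega).\]
Write $a_{\delta,l}\in w_{\delta,l}+\Q Y_\delta$ with $w_{\delta,l}\in\Q A_\delta$.

We claim that for every coloring $d$ there is $f:\Q A\to\omega$ such that, for each $\delta\in S'$, $f(w_{\delta,l})=d_\delta(l)$ for almost all $l$. Fix $\kappa:\omega\to\omega$ taking each value infinitely often. For $t\in T=(\Q/\Z)^{(\omega)}$ let $\tp(t)$ be the largest index of a non-zero coordinate, with $\tp(0)=0$. Using the injectivity of $T$, construct $\varphi:A\to T$ along the filtration, passing through the groups $U_{\delta,l}$ when $\delta\in S'$. The element $a_{\delta,l}$ has finite order $m>1$ modulo $U_{\delta,l}$, so its value may be changed by any element of $T$ killed by $m$. We can therefore arrange
\[\tp\varphi(a_{\delta,l})\ge l,\qquad\kappa(\tp\varphi(a_{\delta,l}))=d_\delta(l).\]
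As $\Ext(A,\Z^{(\omega)})=0$, the map $\varphi$ lifts to $A\to\Q^{(\omega)}$, and so extends to a linear map $\psi:\Q A\to\Q^{(\omega)}$. Only finitely many coordinates occur in $\psi[\Q Y_\delta]$. Hence $f(w)=\kappa(\tp(\psi(w)+\Z^{(\omega)}))$ proves the claim.

For $\delta\in S'$ let $l_\delta(n)$ be the largest $l\le n$ with $w_{\delta,l}\in\Q A_{\eta_\delta(n)}$. It is defined for almost all $n$ and tends to infinity. Mark $\eta_\delta(n)$ with $(n,w_{\delta,l_\delta(n)})$. If $l_\delta(n)$ is undefined or $\delta\notin S'$, use one extra mark $*$. At each height only countably many marks occur.

Given a coloring $c$, apply the claim to the coloring in which $d_\delta(l)$ codes the finite function $\{(n,c_\delta(n)):l_\delta(n)=l\}$. For $\delta\in S'$ and almost all $n$, we can then read $c_\delta(n)$ from $n$ and $f(w_{\delta,l_\delta(n)})$. For $\delta\in S\setminus S'$ we uniformize on the nodes marked $*$, using Lemma \ref{tails}.
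\end{proof}

The next lemma recovers a uniformization from a homomorphism.

\begin{lemma}\label{decode}
Let $\sigma$ and $\sigma'$ be markings of $\eta$, and let $\sigma'$ record $d$. If there is a large homomorphism $\theta:G(\sigma,p)\to G(\sigma',p)$, then $d$ is bounded on $\sigma$. If in addition $p$ is uniformizable on $\sigma$, then so is $d$.
\end{lemma}

\begin{proof}
Let $d_\delta(n)=h(\sigma'_\delta(n))$, and let $\lambda_{q,s}$ be the forms (\ref{lambda}) belonging to $(\sigma',p)$. For a node $s$ and a prime $q$, let $D(s,q)$ be the set of nodes $s'$ of the same height as $s$ with $\lambda_{q,s'}(\theta x_s)\notin q\Z_{(q)}$. For such an $s'$, either $x_{s'}$ occurs in $\theta x_s$, or $s'$ lies on $\sigma'_\gamma$ for some $y_\gamma$ occurring in $\theta x_s$. Each $\sigma'_\gamma$ has at most one node of a given height. So $D(s)=\bigcup_qD(s,q)$ is finite.

Fix $\delta\in S$ and let $r_\delta$ be the $y_\delta$-coordinate of $\theta y_\delta$. Put $s=\sigma_\delta(n)$ and $q=p_\delta(n)$. Since $q$ divides $\theta y_\delta+\theta x_s$, we have
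\[\lambda_{q,s'}(\theta x_s)\equiv-\lambda_{q,s'}(\theta y_\delta)\pmod{q\Z_{(q)}}\]
for every $s'$. For almost all $n$, the ordinal $\eta_\delta(n)$ is not the height of any $x_{s'}$ occurring in $\theta y_\delta$, and lies on no $\eta_\gamma$ with $\gamma\ne\delta$ and $y_\gamma$ occurring in $\theta y_\delta$. For $s'$ of height $\eta_\delta(n)$, the right side is then $r_\delta$ if $s'=\sigma'_\delta(n)$, and $0$ otherwise. Thus for almost all $n$
\begin{equation}\label{read}
D(\sigma_\delta(n),p_\delta(n))=\begin{cases}\{\sigma'_\delta(n)\}&\text{if }r_\delta\ne0,\\ \emptyset&\text{if }r_\delta=0.\end{cases}
\end{equation}

The set $S_0=\{\delta:r_\delta=0\}$ is non-stationary. By Lemma \ref{tails}, some $f_0$ uniformizes the $d_\delta$ with $\delta\in S_0$ on $\sigma$. By (\ref{read}), the function $s\mapsto\max(\{f_0(s)\}\cup h[D(s)])$ bounds $d$.

Suppose that $s\mapsto q(s)$ uniformizes $p$; we may assume that its values are primes. Put $f(s)=h(s')$ if $D(s,q(s))=\{s'\}$, and $f(s)=f_0(s)$ otherwise. By (\ref{read}), $f$ uniformizes $d$.
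\end{proof}

The proof of the first conclusion below follows the two-step argument of \cite[Section 2]{EkMeSh}.

\begin{lemma}\label{bad}
Suppose that $\sigma$ does not have $\aleph_0$-uniformization, and let $P$ be an infinite set of primes. Then there are a labelling $p$ with values in $P$ and a coloring $d$ such that
\begin{enumerate}
\item $G(\sigma,p)$ is not a Whitehead group;
\item there is no large homomorphism $G(\sigma,p)\to G(\sigma[p,d],p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: some coloring $d$ is not bounded on $\sigma$.} We may assume that each $d_\delta$ is strictly increasing. Choose $p$ with values in $P$ and $p_\delta(n)\ge2d_\delta(n)$. Then (2) follows from Lemma \ref{decode}. Suppose $\psi$ satisfies (\ref{ext}) for $K=\Z$ and $b_\delta(n)=d_\delta(n)$. For almost all $n$ we have $|\psi(y_\delta)|\le d_\delta(n)/2$, and then (\ref{ext}) forces $|\psi(x_{\sigma_\delta(n)})|\ge d_\delta(n)/2$. So $d$ is bounded, a contradiction. This proves (1).

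\emph{Case 2: every coloring is bounded on $\sigma$.} Color $\sigma_\delta(n)$ with the finite set $\{\sigma_\delta(l):l<n\}$. A bound for this coloring assigns to each node $s$ a finite set $W(s)$ of nodes of smaller height, such that $\{\sigma_\delta(l):l<n\}\subseteq W(\sigma_\delta(n))$ for almost all $n$. By recursion on height choose $k(s)\in\omega$ different from $k(s')$ for all $s'\in W(s)$. Then $k$ is injective on a tail of each $\sigma_\delta$.

Let $d$ be a coloring which is not uniformizable, and let $g$ bound it. Partition $P$ into infinite sets $P^*,P^0,P^1,\dots$, and choose
\[q(s)\in P^{k(s)},\qquad q(s)\ge(2k(s)+1)(g(s)+1).\]
Let $p_\delta(n)=q(\sigma_\delta(n))$ on the tail where $k$ is injective, and use distinct primes from $P^*$ for the other $n$. Then $p$ is a uniformizable labelling, and (2) follows from Lemma \ref{decode}.

Suppose $\psi$ satisfies (\ref{ext}) for $K=\Z$ and $b_\delta(n)=(2k(\sigma_\delta(n))+1)d_\delta(n)$. For almost all $n$, the node $s=\sigma_\delta(n)$ satisfies $|\psi(y_\delta)|\le k(s)$, $d_\delta(n)\le g(s)$, and
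\[\psi(x_s)\equiv(2k(s)+1)d_\delta(n)-\psi(y_\delta)\pmod{q(s)}.\]
The integers $(2k(s)+1)i-a$ with $0\le i\le g(s)$ and $|a|\le k(s)$ are pairwise incongruent modulo $q(s)$. So $d_\delta(n)$ can be read from $s$ and $\psi(x_s)$. This uniformizes $d$, a contradiction, and (1) follows.
\end{proof}

Putting these results together we obtain the main theorem.

\begin{theorem}\label{main}
Let $S$ be a stationary set of countable limit ordinals. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] Every group in $\K(S)$ is determined, $\aleph_1$-separable and $\aleph_1$-coseparable.
\item[(II)] Some $\aleph_1$-separable, $\aleph_1$-coseparable group of cardinality $\aleph_1$ and invariant $\tilde S$ is filtration-equivalent to $2^{\aleph_1}$ non-Whitehead groups none of which embeds in another.
\item[(III)] No group of cardinality $\aleph_1$ and invariant $\tilde S$ is $\aleph_1$-coseparable, and no $\aleph_1$-separable one is determined. There are $2^{\aleph_1}$ filtration-equivalent $\aleph_1$-separable groups of cardinality $\aleph_1$ and invariant $\tilde S$ none of which embeds in another.
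\end{enumerate}
Moreover, {\rm(I)} holds if and only if every ladder system on $S$ has $\aleph_0$-uniformization, and {\rm(III)} holds if and only if none has.
\end{theorem}

\begin{proof}
The three statements are mutually exclusive. So it suffices to derive them from the three corresponding hypotheses on ladder systems. Put $K=\Z^{(\omega)}$.

We begin with an observation. Let $0\to K\to E\to A\to0$ be exact, with $A\in\K(S)$, and fix an $S$-filtration of $A$. Filter both $E$ and $K\oplus A$ by taking $0$ as the first term and the preimage of $A_\alpha$ as the term with index $1+\alpha$. These are $S$-filtrations, and their term with index $1$ is $K$. The sequence splits over each free group $A_\alpha$, so they witness that $E$ and $K\oplus A$ are filtration-equivalent.

\emph{Suppose every ladder system on $S$ has $\aleph_0$-uniformization.} Each $A\in\K(S)$ is determined, by Lemma \ref{normal} and Theorem \ref{iso}. For $E$ as above, Theorem \ref{iso} gives an isomorphism $K\oplus A\to E$ mapping $K$ onto $K$. So $K$ is a summand of $E$, and $A$ is $\aleph_1$-coseparable. For $\alpha\notin S$ the group $A/A_\alpha$ also belongs to $\K(S)$, so $\Ext(A/A_\alpha,A_\alpha)=0$. Thus $A$ is $\aleph_1$-separable, and (I) holds.

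\emph{Suppose some ladder system on $S$ has $\aleph_0$-uniformization, but $\eta$ does not.} By Lemmas \ref{basic} and \ref{cosep} there is an $\aleph_1$-coseparable group of invariant $\tilde S$. By Lemma \ref{marks}, $\eta$ has a marking $\tau$ with $\aleph_0$-uniformization. For $\xi<\omega_1$ apply Lemma \ref{bad} to $\eta$ and $P_\xi$, obtaining $p^\xi$ and $d^\xi$. Put
\[G^{\xi,0}=G(\eta,p^\xi),\qquad G^{\xi,1}=G(\eta[p^\xi,d^\xi],p^\xi),\qquad A=\bigoplus_{\xi<\omega_1}G(\tau[p^\xi,d^\xi],p^\xi).\]
A node of $\tau[p^\xi,d^\xi]$ determines the corresponding node of $\tau$, so this marking also has $\aleph_0$-uniformization. By Lemmas \ref{basic} and \ref{cosep}, $A$ is $\aleph_1$-separable and $\aleph_1$-coseparable. By Proposition \ref{many}, it is filtration-equivalent to $2^{\aleph_1}$ groups $G^I$ none of which embeds in another. Each of them has a non-Whitehead summand $G^{\xi,0}$. Thus (II) holds.

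\emph{Suppose no ladder system on $S$ has $\aleph_0$-uniformization.} Then no marking has it either. Indeed, there is an injection of $\omega_1\times\omega$ into $\omega_1$ sending $(\alpha,i)$ into $[\alpha,\alpha+\omega)$, and it carries the range of each $\sigma_\delta$ onto the range of a ladder on $\delta$. By Lemma \ref{marks}, no group of cardinality $\aleph_1$ and invariant $\tilde S$ is $\aleph_1$-coseparable.

Let $A\in\K(S)$ be $\aleph_1$-separable and determined. Then $A\cong K\oplus A$, so every extension $E$ as above is isomorphic to $A$. Hence $K$ lies in a countable summand $D$ of $E$. As $D/K$ is free, the extension splits. So $A$ is $\aleph_1$-coseparable, and $\Gamma(A)\neq\tilde S$.

Finally take any $\eta$, and let $\sigma$ mark $\eta_\delta(n)$ with $\langle\eta_\delta(k):k\le n\rangle$. Let $d$ be a coloring which is not uniformizable on $\sigma$, and let $p^\xi_\delta(n)$ be the $n$-th element of $P_\xi$. Then $(\sigma,p^\xi)$ is tree-like and $p^\xi$ is uniformizable on $\sigma$. The groups
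\[G^{\xi,0}=G(\sigma,p^\xi),\qquad G^{\xi,1}=G(\sigma[p^\xi,d],p^\xi)\]
are $\aleph_1$-separable by Lemma \ref{basic}. By Lemma \ref{decode} there is no large homomorphism from the first to the second. Proposition \ref{many} now gives (III).
\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item Every ladder system on $S$ has $\aleph_0$-uniformization.
\item Filtration-equivalent groups in $\K(S)$ are isomorphic.
\item Every $\aleph_1$-separable group in $\K(S)$ is determined.
\item Each filtration-equivalence class in $\K(S)$ contains fewer than $2^{\aleph_1}$ isomorphism types.
\item Every group in $\K(S)$ is a Whitehead group.
\end{enumerate}
\end{corollary}

\begin{proof}
All five hold in case (I). Statements (1)--(4) fail in cases (II) and (III), and (5) implies (1) by Lemma \ref{bad}.
\end{proof}

Case (III) also shows that Eklof's classification theorem implies, in $ZFC$, that there is a non-free Whitehead group.

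\begin{corollary}
For strongly $\aleph_1$-free groups of cardinality $\aleph_1$ the following are equivalent.
\begin{enumerate}
\item Every group filtration-equivalent to an $\aleph_1$-coseparable group is a Whitehead group.
\item Every $\aleph_1$-coseparable group is determined.
\item Whether a group is $\aleph_1$-coseparable depends only on its $\Gamma$-invariant.
\end{enumerate}
\end{corollary}

\begin{proof}
Both (2) and (3) imply (1), since filtration-equivalent groups have the same $\Gamma$-invariant. Assume (1), and let $A$ be $\aleph_1$-coseparable. If $\Gamma(A)=0$, then all groups with this invariant are free. If $\Gamma(A)=\tilde S$ with $S$ stationary, then (II) and (III) fail for $S$, so (I) holds. This gives (2) and (3).
\end{proof}

All three cases occur: (I) holds for every $S$ under $MA+\neg CH$ \cite{DeSh}, (III) holds for every $S$ under $V=L$ \cite{Sh1}, and (II) is obtained below.

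\begin{corollary}
Each of the following is consistent with $ZFC$.
\begin{enumerate}
\item $GCH$ holds, and for some stationary $S$ any two filtration-equivalent groups in $\K(S)$ are isomorphic.
\item An $\aleph_1$-separable, $\aleph_1$-coseparable group of cardinality $\aleph_1$ is filtration-equivalent to a group which is not a Whitehead group.
\end{enumerate}
\end{corollary}

\begin{proof}
By Shelah \cite{Sh2} (see also \cite{Ri}), it is consistent with $GCH$ that for some stationary $S$ every ladder system on $S$ has uniformization for two colors. Then every ladder system on $S$ has $\aleph_0$-uniformization \cite[Section 1]{PoSh}, so (I) holds. This proves (1).

By Eklof and Shelah \cite{EkSh2}, it is consistent that some strongly $\aleph_1$-free, $\aleph_1$-coseparable group $A$ of cardinality $\aleph_1$ is not $\aleph_1$-separable. If $\Gamma(A)=\tilde S$, then $S$ is stationary and $A$ refutes both (I) and (III). So (II) holds, which proves (2).
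\end{proof}

\end{document}
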